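\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\DT}{\Delta_{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{On the local profiles of trees for large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic shape, in the maximum norm, of the limit set of $k$-profiles of trees. We show that only paths and trees close to stars have inducibility bounded away from zero, and we find the optimal exponent in the rate of decay. Paths and stars aside, the largest inducibility of a $k$-vertex tree tends to an explicit constant $0.371\ldots$, slightly above the value $1/e$ known for graphs.
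\end{abstract}

\section{Introduction}
For trees $S$ and $T$, let $c(S,T)$ be the number of subtrees of $T$ isomorphic to $S$, and let $Z_k(T)$ be the number of $k$-vertex subtrees of $T$. The \emph{$k$-profile} of $T$ is the vector of the ratios $c(S,T)/Z_k(T)$, indexed by the $k$-vertex trees $S$. Bubeck and Linial \cite{BL} introduced the set $\DT(k)$ of limit points of $k$-profiles as $|T|\to\infty$, proved that it is convex, and began the work of describing it. The \emph{inducibility} $\ind(S)$ is the maximum of the coordinate $p_S$ over $p\in\DT(k)$. Our aim is to describe $\DT(k)$ as $k\to\infty$.

A \emph{decoration} is a finite rooted tree $R$ in which no neighbour of the root is a leaf. The root itself never counts as a leaf, and a single vertex is a decoration. We write $|R|$ for the number of \emph{edges} of a decoration and $r(R)$ for the degree of its root. Adding $k-1-|R|$ leaves at the root gives a $k$-vertex tree $S_k(R)$. If $|R|<k/2-1$, the root is its only vertex of degree above $k/2$, so $S_k(R)$ determines $R$.

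A \emph{tailed tree} is a finite tree with one infinite path attached. Given a rooted tailed tree $H$ and $0<\lambda<1$, choose a finite subtree containing the root with probability proportional to $\lambda^{\#\text{edges}}$, and delete its leaves at depth one. The law $\beta_{H,\lambda}$ of the isomorphism type of the resulting decoration is a \emph{Boltzmann law}. Let $\beta^{(k)}_{H,\lambda}$ be the vector with entry $\beta_{H,\lambda}(R)$ at $S_k(R)$ for $|R|<k/2-1$, and zero elsewhere. Section \ref{sec:shape} contains the proof of our main result:

\begin{theorem}\label{th:shape}
Let $\mathcal B(k)$ be the convex hull of the zero vector, the unit vector of the $k$-vertex path, and all the vectors $\beta^{(k)}_{H,\lambda}$. The Hausdorff distance between $\DT(k)$ and $\mathcal B(k)$ in the maximum norm tends to $0$ as $k\to\infty$.
\end{theorem}

This gives, for large $k$, a probabilistic interpretation of profiles, as requested in \cite[Problem 6]{BL}. It also determines every inducibility up to a vanishing error: uniformly over $k$-vertex trees $S$ other than the path,
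\begin{equation}\label{eq:ind}
\ind(S)=\begin{cases}\sup_{H,\lambda}\beta_{H,\lambda}(R)+o(1)&\text{if } S=S_k(R)\text{ with }|R|<k/2-1,\\ o(1)&\text{otherwise.}\end{cases}
\end{equation}
The main ingredient is an anticoncentration theorem, proved in Sections \ref{sec:many} and \ref{sec:few}. We write $D(S)$ for the largest degree in $S$.

\begin{theorem}\label{th:decay}
Let $S$ be a $k$-vertex tree which is neither a path nor a star. Let $m=k-D(S)$, and let $\ell$ be the minimum, over vertices $v$, of the number of leaves not adjacent to $v$. Then
\[
\text{(i)}\quad \ind(S)=O(\ell^{-1/2}),\qquad\qquad \text{(ii)}\quad \ind(S)\le(\log m)^{-1/2+o(1)}\ \text{ as } m\to\infty .
\]
In both bounds the exponent $1/2$ is best possible.
\end{theorem}

Every tree has positive inducibility \cite{BL}, and the supremum in \eqref{eq:ind} is positive for every $R$. Hence:

\begin{corollary}
A family of trees containing no path has inducibility bounded away from zero if and only if $|S|-D(S)$ is bounded on the family.
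\end{corollary}

A \emph{sparkler} is a star with one edge subdivided once. In Section \ref{sec:spark} we show that sparklers are the extremal trees.

\begin{theorem}\label{th:const}
As $k\to\infty$, the inducibility of the $k$-vertex sparkler tends to
\[
\gamma=\sup_{n\in\mathbb N,\ 0<\lambda<1} n\lambda^2(1-\lambda)\Big(1+\frac{\lambda^2}{1+\lambda}\Big)^{1-n}=0.371\ldots>\frac1e .
\]
Every $k$-vertex tree other than the path, the star and the sparkler has inducibility at most $1/e+o(1)$.
\end{theorem}

Problem 4 of \cite{BL} asks whether trees other than paths and stars can have inducibility close to $1$, and whether infinitely many have inducibility bounded away from $0$. Chan, Kr\'al', Mohar and Wood \cite{CKMW} answered both questions. They proved an upper bound $1-\eps$ with an explicit, very small $\eps$, and a lower bound $13/165$ for sparklers. Theorem \ref{th:const} closes this gap for large $k$. Other problems from \cite{BL} were solved in \cite{BEMS,CSW}.

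For general graphs, the counterpart of $\gamma$ is exactly $1/e$. This was conjectured in \cite{AHKT} and proved in \cite{KST,FS,MMNT}. Ueltzen \cite{U} then characterized the graphs whose inducibility is bounded away from zero.

We borrow three ideas. The gluing of trees comes from \cite{BL}. Moving edges of a subtree onto a long path of the host is used in \cite{CKMW}. Turning a subgraph statistic into a quadratic polynomial by means of a random matching is due to Kwan, Sudakov and Tran \cite{KST}. Resampling leaves is also used in \cite{BMS}, for random spanning trees. Section \ref{sec:open} lists some open problems.

\section{The shape of the limit set}\label{sec:shape}
Here we derive Theorem \ref{th:shape} from the upper bound in Theorem \ref{th:decay}(ii). The proof of that bound uses only Steps 1 and 2.

\step{Step 1: tails.} Let $T^+$ be obtained by attaching an infinite path to a vertex of a finite tree $T$. Each vertex starts a unique infinite path in $T^+$, its \emph{ray}. Unless stated otherwise, degrees of host vertices are taken in $T^+$. Let $z_j$ be the number of $j$-vertex subtrees of $T^+$ that meet $T$.

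\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item[(a)] $|T|=z_1\le z_2\le z_3\le\cdots$.
\item[(b)] For fixed $k$, we have $z_k=(1+o(1))Z_k(T)$ as $|T|\to\infty$.
\item[(c)] One can add $O(k^2)$ trees with $k$ vertices to the list of the $z_k$ subtrees so that the distribution of isomorphism types in the list lies in $\DT(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All rays starting in a finite subtree leave it by the same edge. Adding this edge is an injective operation.

(b) At most $O_k(D(T)^{k-2})$ of the subtrees use the tail. As observed in \cite{BL}, this is $o(Z_k(T))$, because $Z_k(T)\ge\binom{D(T)}{k-1}$ and $Z_k(T)\to\infty$.

(c) Join a copy of $T$ to every $2k$-th vertex of a long path, using the first $k+1$ edges of the tail. The $k$-vertex subtrees that meet a given copy are exactly as in $T^+$. The others are paths or have a single vertex of degree three, and there are $O(k^2)$ of them per copy.
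\end{proof}

By (b), to prove $\ind(S)\le\eta$ it suffices to prove $c(S,T)\le\eta z_k$ for all $T$.

\step{Step 2: counting at a vertex.} Let $Q\subset T^+$ be a decoration rooted at $v\in T$. The number of $k$-vertex subtrees obtained from $Q$ by adding neighbours of $v$ is
\[
\omega(Q)=\binom{\deg v-r(Q)}{k-1-|Q|}.
\]
Each $k$-vertex subtree containing $v$ arises from exactly one $Q$. To \emph{extend $Q$ by $i\ge2$} is to add the first $i$ vertices of the ray of $v$ that are not in $Q$. The result is a decoration of root degree at most $r(Q)+1$, and together with $i$ it determines $Q$.

\begin{lemma}\label{lem:ratio}
Let $Q,Q'$ be decorations rooted at $v$, with $r(Q')\le r(Q)+1$. Put $a=k-1-|Q|\ge1$, $b=\deg v-r(Q)-a\ge0$, $\mu=\max(1,b/a)$ and $y=|Q'|-|Q|$. Suppose that $|y|\le a/4$, and that $y\ge1$ or $b\ge a$. Then
\[
\omega(Q')\ge\tfrac12\,\mu^{-y}\,(1-2|y|/a)^{|y|}\,\omega(Q).
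\]
\end{lemma}

\begin{proof}
The ratio $\omega(Q')/\omega(Q)$ is at least $\binom{a+b-1}{a-y}/\binom{a+b}{a}$. This equals $\frac a{a+b}\prod_{i=1}^{y-1}\frac{a-i}{b+i}$ if $y\ge1$, and $\frac b{a+b}\prod_{i=1}^{|y|}\frac{b-i}{a+i}$ if $y\le0$. Bound each factor separately, using $\frac{a-i}{a+i}\ge1-\frac{2i}a$.
\end{proof}

\step{Step 3: Boltzmann laws are limits of profiles.} In a rooted tailed tree $H$, give a decoration $Q$ with the same root the weight
\[
w(Q)=\lambda^{|Q|}(1+\lambda)^{-r(Q)}.
\]
Let $w_H(R)$ be the total weight of those isomorphic to $R$, and let $W_H$ be the total weight of all of them. Then $\beta_{H,\lambda}(R)=w_H(R)/W_H$. Expanding the binomial coefficients shows that if $d=\deg v>2(k-1)$ and $\lambda=(k-1)/(d-k+1)$, then
\begin{equation}\label{eq:approx}
\omega(Q)=(1+o(1))\binom d{k-1}w(Q)\qquad(k\to\infty),
\end{equation}
uniformly in $d$ and in $Q$ of bounded size.

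\begin{lemma}\label{lem:real}
For fixed $H$ and $\lambda$ there are points $p^{(k)}\in\DT(k)$ whose coordinate at $S_k(R)$ tends to $\beta_{H,\lambda}(R)$ for every $R$, and whose coordinate at the path tends to $0$.
\end{lemma}

\begin{proof}
Add leaves at the root of $H$ until its degree is $d=\lceil(k-1)(1+1/\lambda)\rceil$. This does not change the decorations. By \eqref{eq:approx}, $\omega(Q)/\binom d{k-1}\to w(Q)$ for each $Q$. Moreover $\omega(Q)\le\lambda^{|Q|}\binom d{k-1}$, and $\sum_Q\lambda^{|Q|}<\infty$. Only $O(1)$ of the $z_k$ subtrees avoid the root, while $\binom d{k-1}\ge2^{k-1}$. Apply dominated convergence and Lemma \ref{lem:tail}(c).
\end{proof}

\step{Step 4: pruning.} In the other direction, \eqref{eq:approx} only controls small decorations. The next lemma shows that they are enough.

\begin{lemma}\label{lem:prune}
Fix $M\ge1$ and $\eps>0$. Let $K$ be a sufficiently large integer, and then let $M'$ be sufficiently large. Let $H$ be a rooted tailed tree, let $\lambda\le K/(K+1)$, and let $W$ be the total weight of the decorations in $H$ with at most $M'$ edges. Then there are a rooted tailed tree $H'$ and $\theta\in[0,1]$ such that
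\[
|w_H(R)/W-\theta\beta_{H',\lambda}(R)|\le\eps\qquad\text{whenever }|R|\le M.
\]
\end{lemma}

\begin{proof}
Call a decoration \emph{small} if it has at most $M$ edges. Let $n_2$ be the number of vertices of $H$ at depth two. To a small decoration we can add any of at least $n_2-M$ such vertices, together with its parent if needed. This multiplies the weight by at least $\lambda^2/2$, and each result arises at most $M+2$ times. If $\lambda^2n_2>K$, the small decorations therefore weigh at most $W(2M+4)/(K-M)$ in total, and $\theta=0$ works. So assume $\lambda^2n_2\le K$.

Call a non-root vertex \emph{heavy} if it has more than $K/\lambda$ children. Adding a child of a heavy vertex shows in the same way that the small decorations containing a heavy vertex weigh at most $W(M+1)/(K-M)\le\eps W/2$. Form $H'$ by deleting, with their descendants, all vertices off the ray of the root whose parent is heavy or has depth at least $M$. Then $0\le w_H(R)-w_{H'}(R)\le\eps W/2$ for $|R|\le M$.

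Put $x=1+1/(2K)$, so that $\lambda x\le1-1/(2K+2)$. For a non-root vertex $u$ of $H'$, let $G_u$ be the sum of $(\lambda x)^{\#\text{edges}}$ over the finite subtrees with top vertex $u$. Then $G_u=\prod_{u'}(1+\lambda xG_{u'})$, where $u'$ runs over the $b_u$ children of $u$ in $H'$, and $\lambda b_u\le K$. At depth $M$ or more we have $G_u\le2K+2$. Induction towards the root bounds every $G_u$ in terms of $K$ and $M$, and hence $G_u-1=O_{K,M}(\lambda b_u)$. Thus
\[
\sum_{Q\subset H'}w(Q)x^{|Q|}\le\prod_{u\text{ at depth one}}\big(1+\lambda x(G_u-1)\big)\le\exp\big(O_{K,M}(\lambda^2n_2)\big)=O_{K,M}(1).
\]
For large $M'$, the decorations in $H'$ with more than $M'$ edges therefore weigh at most $\eps/2$. Since $W\ge1$, we get $W_{H'}\le(1+\eps/2)W$. Take $\theta=\min(1,W_{H'}/W)$.
\end{proof}

\step{Step 5: proof of Theorem \ref{th:shape}.} Fix $\eps>0$. By Theorem \ref{th:decay}(ii), choose $M$ so that $\ind(S)\le\eps$ for all non-paths $S$ with $|S|-D(S)>M/2$. A tree with $k-D(S)\le M/2$ has the form $S_k(R)$ with $|R|\le M$. Call these coordinates, and that of the path, \emph{principal}. Every other coordinate is at most $\eps$ on $\DT(k)$. By Lemma \ref{lem:real}, $\beta_{H,\lambda}(R)\le\eps$ whenever $|R|>M$, so the same holds on $\mathcal B(k)$. It remains to compare the principal coordinates, whose number is bounded independently of $k$.

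In these coordinates the Boltzmann laws have a finite $\eps$-net. For large $k$, Lemma \ref{lem:real} puts each point of the net within $\eps$ of $\DT(k)$. The zero vector is a limit of Boltzmann laws: attach more and more two-edge paths to the root. The unit vector of the path belongs to $\DT(k)$. Since $\DT(k)$ is convex \cite[Theorem 1]{BL}, every point of $\mathcal B(k)$ is within $O(\eps)$ of it.

Conversely, take $K$ and $M'$ as in Lemma \ref{lem:prune}, and let $k$ be large. For $v\in T$, let $n_v$ count the $k$-vertex subtrees of $T^+$ in which $v$ has degree above $k/2$. Let $n_v(R)$ count those among them isomorphic to $S_k(R)$. We claim that there are $\theta_v\in[0,1]$ and a Boltzmann law $\beta_v$ with
\begin{equation}\label{eq:local}
|n_v(R)-n_v\theta_v\beta_v(R)|\le2\eps n_v\qquad(|R|\le M).
\end{equation}
If $\deg v\le(2+1/K)k$, extend each copy of $R$ at $v$ by $i=2,\dots,K$. The resulting decorations are distinct, and Lemma \ref{lem:ratio} applies with $\mu\le1+2/K$. Hence $n_v(R)=O(n_v/K)$, and $\theta_v=0$ works if $K$ is large.

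Otherwise $\lambda=(k-1)/(\deg v-k+1)\le K/(K+1)$. Let $H$ be $T^+$ rooted at $v$, and let $n'_v\le n_v$ count the subtrees whose decoration at $v$ has at most $M'$ edges. By \eqref{eq:approx}, $n_v(R)/n'_v=(1+o(1))w_H(R)/W$. Lemma \ref{lem:prune} now gives \eqref{eq:local} with $\theta_v=\theta n'_v/n_v$.

No subtree is counted by two of the $n_v$, and no path is counted at all. Summing \eqref{eq:local} over $v$ shows that the distribution of types among the $z_k$ subtrees is within $2\eps$ of $\mathcal B(k)$ in the principal coordinates. Lemma \ref{lem:tail}(b) completes the proof. \qed

\section{Trees with many leaves}\label{sec:many}
This section is devoted to Theorem \ref{th:decay}(i). We first check that the bound is tight. Let $R$ consist of $\ell$ two-edge paths at the root, and let $H$ consist of $n$ such paths and a tail. If $\lambda\to0$ and $n\lambda^2\to\ell$, then $\beta_{H,\lambda}(R)\to e^{-\ell}\ell^\ell/\ell!$. By Lemma \ref{lem:real}, $\ind(S_k(R))=\Omega(\ell^{-1/2})$ for large $k$.

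We use the following theorem of Kwan and Sauermann \cite[Theorem 1.1]{KS}.

\begin{lemma}\label{lem:KS}
Let $f$ be a real polynomial of degree at most two in independent uniform signs. Suppose that the value of $f$ cannot be determined by fixing fewer than $j$ of the signs. Then $f$ takes any given value with probability $O(j^{-1/2})$.
\end{lemma}

Call four leaves of a tree \emph{balanced} if the three ways of splitting them into two pairs give the same multiset of two distances. Call a set of leaves \emph{starlike} if, for some vertex $v$, they lie in distinct branches at $v$ and all but at most one are at the same distance from $v$.

\begin{lemma}\label{lem:bal}
Four leaves are balanced if and only if they are starlike. Moreover, let $A$ be a set of at least two leaves, and let $b,b'$ be two further leaves. If $\{a,a',b,b'\}$ is balanced for all distinct $a,a'\in A$, then $A\cup\{b,b'\}$ is starlike.
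\end{lemma}

\begin{proof}
Four starlike leaves are clearly balanced. For balanced leaves the three sums of distances agree, so the leaves lie in four distinct branches at some vertex $v$. Let $\alpha_1,\dots,\alpha_4$ be their distances from $v$. The three absolute differences of distances also agree, which gives
\[
(\alpha_1-\alpha_2)(\alpha_3-\alpha_4)=(\alpha_1-\alpha_3)(\alpha_2-\alpha_4)=(\alpha_1-\alpha_4)(\alpha_2-\alpha_3)=0 .
\]
This forces three of the $\alpha_i$ to be equal.

In the second statement, the vertex $v$ for $\{a,a',b,b'\}$ is the median of $a,b,b'$ and also of $a',b,b'$. So it is the same for all pairs. If $b$ and $b'$ are equally far from $v$, at most one member of $A$ is at another distance. Otherwise all members of $A$ are at the same distance, which is that of $b$ or of $b'$.
\end{proof}

We may assume that $\ell$ is large. Let $g$ be the largest number of disjoint unbalanced quadruples of leaves in $S$. Theorem \ref{th:decay}(i) follows from the next two lemmas.

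\begin{lemma}
If $g\ge\ell/200$, then $c(S,T)=O(z_k/\sqrt g)$.
\end{lemma}

\begin{proof}
Fix $g$ disjoint unbalanced quadruples in every copy of $S$ in $T$.

\step{Step 1: choosing the leaves that may move.} Colour the vertices of $T^+$ black or white, independently and uniformly. Let $I$ consist of the black vertices whose next vertex on their ray is white. This is an independent set, and it contains any four pairwise non-adjacent vertices with probability at least $2^{-8}$. Call a copy \emph{rich} if at least $2^{-9}g$ of its quadruples lie in $I$. Each copy is rich with probability at least $2^{-9}$. We fix $I$ so that at least a $2^{-9}$ fraction of the copies are rich, and we bound their number.

The \emph{frame} $F$ of a copy is obtained by deleting its leaves in $I$. The \emph{slots} of $F$ are the vertices of $I\setminus F$ adjacent to $F$. Since $I$ is independent, $F$ has no leaf in $I$. Thus for any set $U$ of slots, the leaves of $F\cup U$ in $I$ are exactly $U$, and $F\cup U$ determines $F$. A rich copy occupies $n\ge g/128$ of the $N$ slots of its frame.

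\step{Step 2: few copies have $N\le3n/2$.} Fix such a pair $n,N$. Each frame with $k-n$ vertices and $N$ slots gives at most $\binom Nn$ copies. It also gives $\binom N{\lfloor N/2\rfloor}$ subtrees with $k-n+\lfloor N/2\rfloor\le k$ vertices. By Lemma \ref{lem:tail}(a) and Hoeffding's inequality, the number of these copies is at most
\[
z_k\binom Nn\Big/\binom N{\lfloor N/2\rfloor}\le(N+1)e^{-N/18}z_k .
\]
The sum over $N\ge n\ge g/128$ is $O(z_k/g)$.

\step{Step 3: a quadratic polynomial.} For each frame choose a uniformly random maximum matching of its slots. For a subtree $F\cup U$, a \emph{coin} is a matched pair with exactly one member in $U$. Flipping coins partitions the $k$-vertex subtrees with frame $F$ into cubes. Consider the isomorphism invariant
\[
\Phi(X)=\sum_{\{x,y\}\subset X}2^{d(x,y)},
\]
where $d$ denotes distance. On a cube, $\Phi$ is a polynomial of degree at most two in the signs of the coins. The coefficient of the product of the signs of two coins $\{a,b\}$ and $\{a',b'\}$ is
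\[
\pm\tfrac14\big(2^{d(a,a')}+2^{d(b,b')}-2^{d(a,b')}-2^{d(a',b)}\big).
\]
It is nonzero exactly when the multisets $\{d(a,a'),d(b,b')\}$ and $\{d(a,b'),d(a',b)\}$ differ. In that case we say that the coins \emph{interact}.

Take a rich copy with $N>3n/2$, and one of its quadruples $A\subset I$. More than a third of the slots are vacant, so with probability at least $4^{-4}$ all of $A$ is matched to vacant slots. Given these four partners, the bijection between them and $A$ is uniform. Let $b,b'$ be two of the partners. All slots are leaves of the tree formed by $F$ and its slots. So by Lemma \ref{lem:bal}, some $\{a,a',b,b'\}$ with $a,a'\in A$ is unbalanced. One of the two ways of matching $a,a'$ to $b,b'$ then gives interacting coins, and it occurs with probability $1/12$.

Thus each such quadruple gives an interacting pair with probability $\Omega(1)$, and different quadruples give disjoint pairs. We can therefore fix the matchings so that a constant fraction of the rich copies with $N>3n/2$ lie in cubes with $\Omega(g)$ disjoint interacting pairs. On such a cube, $\Phi$ is not constant until a coin from each pair is fixed. By Lemma \ref{lem:KS}, copies of $S$ form an $O(g^{-1/2})$ fraction of the cube. The cubes are disjoint and contain at most $z_k$ subtrees in total.
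\end{proof}

\begin{lemma}
If $g<\ell/200$, then $c(S,T)\le e^{-\Omega(\ell)}z_k$.
\end{lemma}

\begin{proof}
Let $S$ have $L$ leaves. By Lemma \ref{lem:bal}, all but $4g+1\le\ell/45$ of them lie in distinct branches at some vertex $v$, at a common distance $h$ from $v$. The definition of $\ell$ forces $h\ge2$. At least $L-2\ell/45$ of these branches contain no other leaf. So $S$ has $t$ paths of length $h$ hanging from $v$, where $L\le1.05t$.

In a copy of $S$, delete the ends of these $t$ paths. Let $F$ be the remaining tree and $A$ the set of the $t$ new ends, and denote the image of $v$ again by $v$. Put $N=\sum_{u\in A}(\deg u-1)\ge t$. By the AM--GM inequality, the triple $(v,F,A)$ arises from at most $(N/t)^t$ copies. Now add to $F$ any set of at most $t$ outside neighbours of $A$. The number of ways to do this is
\[
\sum_{j\le t}\binom Nj\ \ge\ \frac{(4/e)^t}{2t+1}\Big(\frac Nt\Big)^t .
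\]
Indeed, for $N\le2t$ the sum is at least $2^{N-1}$, and $(N/t)^t\le e^{N-t}$. For $N\ge2t$ we have $\binom Nt\ge(\frac N{2t})^t\binom{2t}t$.

A resulting tree has at most $2.05t$ leaves, hence at most two vertices of degree $t$ or more. The triple is determined by $v$ and by a choice of $t$ among the at most $1.05t$ branches at $v$. So each tree arises from at most $2(21e)^{t/20}\le2\cdot1.23^t$ triples. These trees have between $k-t$ and $k$ vertices, so there are at most $(t+1)z_k$ of them. Since $1.23<4/e$, the lemma follows.
\end{proof}

\section{Trees with few leaves}\label{sec:few}
We turn to Theorem \ref{th:decay}(ii). Again we begin with the example showing that the decay cannot be faster. Let $S$ be a broom: a path with $t=\lceil\log_2k\rceil$ leaves added at one end, with $k$ vertices in all. Let $T$ be a star with $2t$ leaves, with the tail attached to its centre. Then $z_k=4^t$, and $\binom{2t}t$ of these subtrees are copies of $S$. Lemma \ref{lem:tail}(c) gives $\ind(S)=\Omega((\log k)^{-1/2})$, while $m\sim k$.

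The upper bound rests on two lemmas, in which $0<\eps<1/10$ is fixed.

\begin{lemma}\label{lem:few}
Let $t$ be large. If $S$ is not a path and has $k\ge e^t$ vertices and $L\le t^{1-\eps}$ leaves, then $c(S,T)\le z_k/t$.
\end{lemma}

\begin{lemma}\label{lem:hub}
Let $s$ be large. Suppose that a vertex of $S$ is adjacent to exactly $a\ge s$ leaves, that $S$ has $\ell\le s^{1-3\eps}$ other leaves, and that $k-a\ge3s$. Then $c(S,T)=O_\eps(s^{-1/2+\eps})z_k$.
\end{lemma}

To deduce Theorem \ref{th:decay}(ii), put $t=\log m$ and $s=t^{1-\eps}/2$. Let $a$ be the largest number of leaves adjacent to one vertex, so that $k-a\ge m$. If $\ell>s^{1-3\eps}$, use part (i). If $\ell\le s^{1-3\eps}$ and $a\ge s$, use Lemma \ref{lem:hub}. In the remaining case $S$ has at most $2s$ leaves and Lemma \ref{lem:few} applies. In all cases $\ind(S)=O_\eps(t^{-1/2+2\eps})$.

Both proofs cut off a part of the copy and spend its vertices elsewhere. The next lemma bounds the information lost in the cut.

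\begin{lemma}\label{lem:ext}
Let $P$ be a set of $J$ non-root vertices in a rooted tree $S$, closed under taking descendants and containing $h<J$ leaves. Call $u\notin P$ an \emph{anchor} if it has a child in $P$. For an embedding $\phi$ of $S$ in $T^+$, let $b(u)$ be the number of neighbours of $\phi(u)$ outside $\phi(S)$. Fix the set $\phi(S-P)$ and the images of the anchors. Then the embeddings with $\sum_{u\in P}b(u)\le B$, and with $b(u)\le B$ for every anchor, have at most
\[
(B+J)^h\Big(1+\frac B{J-h}\Big)^{J-h}
\]
different images.
\end{lemma}

\begin{proof}
Split $P$ into $h$ downward paths, each ending in a leaf. Order $P$ so that parents precede children, and so that a child continuing the path of its parent comes after its siblings. In this order, map each vertex to a uniformly random unused neighbour of the image of its parent.

Consider the run producing a given $\phi|_P$. The first vertex of a path has at most $B+J$ options. Any other vertex has $b(u)+1$ options, where $u$ is its parent, and these parents are distinct members of $P$. By AM--GM, the probability of the run is at least the reciprocal of the stated bound.
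\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:few}]
Put $J=\lceil t^{1-\eps/2}\rceil$, so that $L\log J=o(J)$. For a subtree $X$, let $B(X)$ be the number of its outside neighbours in $T^+$.

\step{Case 1: copies $X$ with $B(X)\ge20J$.} Root $S$ at a centroid and divide its branches into two groups, each with at least $k/4$ vertices. Let $P_1$ and $P_2$ consist of the $J$ deepest vertices of each group. For each copy $X$, one of these sets, say $P$, has $\sum_{u\in P}b(u)\le B(X)/2$. Let $Y$ be the image of $S-P$, and put $B=B(Y)$. Then $B\ge B(X)/2\ge10J$, and the conditions of Lemma \ref{lem:ext} hold.

An embedding of $S-P$ onto $Y$ is determined by the images of its leaves. So, for each choice of $P$, the number of copies leading to $Y$ is at most
\[
L!\,(1.1B)^h\Big(\frac{1.1B}{J-h}\Big)^{J-h}\le J^{O(L)}\Big(\frac{1.1B}J\Big)^J .
\]
On the other hand, adding $J$ outside neighbours to $Y$ gives
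\[
\binom BJ\ge\frac1{eJ}\Big(\frac{0.9eB}J\Big)^J
\]
subtrees with $k$ vertices. Each has at most $J+L$ leaves, so it arises from at most $\binom{J+L}J=J^{O(L)}$ trees $Y$. As $1.1/(0.9e)<1/2$, this case contains at most $J^{O(L)}2^{-J}z_k\le z_k/(2t)$ copies.

\step{Case 2: copies $X$ with $B(X)<20J$.} Put $M=21J$. We have $\sum_{x\in X}(\deg x-2)=B(X)-2$. Since $X$ contains at most $L$ vertices of host degree one,
\begin{equation}\label{eq:M}
\sum_{x\in X,\ \deg x\ge3}(\deg x-2)\le M-2 .
\end{equation}
We bound the number of these copies that contain a given vertex $x\in T$. As $S$ is not a path, it has a vertex $v_0$ of degree at least three. By \eqref{eq:M}, the image of $v_0$ is reached from $x$ by a path on which all degrees are at most $M$, and at most $M$ degrees exceed two. The image itself has degree at least three, so there are $M^{O(M)}$ candidates for it.

Now embed $S$ outwards from $v_0$ at random. At a host vertex of degree $d\ge2$, the children can be placed in at most $(d-1)!\le M^{d-2}$ ways, with an additional factor $d$ at the root. By \eqref{eq:M}, each of our copies is produced with probability at least $M^{-M}$.

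Hence $x$ lies in $M^{O(M)}=e^{o(t)}$ of these copies. Each copy has $k\ge e^t$ vertices, so their total number is at most $e^{o(t)}|T|/k\le z_k/(2t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hub}]
Write $S=S_k(R)$, with the given vertex as root. Then $|R|\ge2s$, and $R$ has at most $\ell$ vertices at each positive depth. Call a vertex \emph{deep} if its depth is at least three. Let $\ell'$ be the number of deep leaves of $R$, so that $1\le\ell'\le\ell$. Put
\[
\delta=s^\eps\sqrt{\ell'/s}\le s^{-\eps/2}.
\]
We must bound $\sum\omega(Q)$ over the copies $Q$ of $R$ that are rooted at vertices $v\in T$ and have $\omega(Q)>0$. The quantities $b$ and $\mu$ of Lemma \ref{lem:ratio} depend only on $v$. Let $B(Q)$ be the number of deep vertices outside $Q$ and adjacent to it.

Every decoration $Q'$ constructed below has at most $s/3$ leaves and at most $|R|+a/2$ edges. In the subtrees counted by $\omega(Q')$, the root is then the unique vertex of largest degree. Summing over all roots and all distinct such $Q'$, we therefore have
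\begin{equation}\label{eq:budget}
\sum\omega(Q')\le z_k .
\end{equation}

\step{Case 1: $\mu\le1+\delta$.} Choose a parity of depth shared by $n\ge\ell'/2$ deep leaves of $R$. Delete these leaves from $Q$ to obtain $F$. Let $N$ be the number of deep vertices of this parity outside $F$ and adjacent to it. Then $F$ arises from at most $\binom Nn$ copies $Q$. To form $Q'$, add $n+x$ of these $N$ vertices to $F$, and then extend by an even number $i\ge2$.

All the resulting $Q'$ are distinct. Indeed, $Q'$ has $i/2$ more vertices than $R$ at depths of the other parity, which reveals $i$. After undoing the extension, we recover $F$ by deleting the deep leaves of the chosen parity.

If $b<a$, take $x=0$ and $i\le\sqrt s$. Lemma \ref{lem:ratio} gives $\omega(Q')=\Omega(\omega(Q))$, so by \eqref{eq:budget} these copies contribute $O(z_k/\sqrt s)$.

If $b\ge a$, take $i\le2/\delta$. Let $0\le x\le\sqrt n/2$ if $N-n\ge\mu n$, and $-\sqrt n/2\le x\le0$ otherwise. In both cases
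\[
\binom N{n+x}\ge\mu^x\Big(\frac{n-|x|}{n+|x|}\Big)^{|x|}\binom Nn\ge\frac{\mu^x}2\binom Nn .
\]
We have $|x+i|\le\sqrt s$ and $\mu^i\le e^2$, so Lemma \ref{lem:ratio} gives $\omega(Q')=\Omega(\mu^{-x}\omega(Q))$. There are $\Omega(\sqrt n/\delta)=\Omega(s^{1/2-\eps})$ pairs $(x,i)$. Hence these copies contribute $O(s^{-1/2+\eps})z_k$.

\step{Case 2: $B(Q)>s^\eps\ell'\mu$.} Put $j=\lceil1/\eps\rceil$, and form $Q'$ by adding $j$ of the $B(Q)$ vertices. There are at least $(s^\eps\ell'\mu/j)^j$ choices, and $\omega(Q')=\Omega(\mu^{-j}\omega(Q))$ by Lemma \ref{lem:ratio}. A given $Q'$ has at most $\ell'+j$ deep leaves, so it arises at most $\binom{\ell'+j}j\le(2\ell')^j$ times. This case contributes $O_\eps(s^{-\eps j})z_k=O_\eps(z_k/s)$.

\step{Case 3: $\mu>1+\delta$ and $B(Q)\le B:=s^\eps\ell'\mu$.} Put $J=\lfloor\delta s/20\rfloor$, and note that $\ell'=o(J)$. Let $P$ consist of $J$ deepest vertices of $R$. They are all deep, so the image $Q'$ of $R-P$ is a decoration.

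The set $P$ has $h\le\ell'$ leaves and at most $\ell'$ anchors. Each anchor has a known depth, so given $Q'$ there are at most $s^{\ell'}$ choices for their images. Also $B+J\le s\mu$, and
\[
1+\frac B{J-h}\le\mu\Big(\frac1{1+\delta}+O(\delta s^{-\eps})\Big)\le\mu e^{-0.9\delta}.
\]
By Lemma \ref{lem:ext}, each $Q'$ arises from at most $s^{3\ell'}\mu^Je^{-0.9\delta J}$ copies $Q$. Since $2J/a\le\delta/10$, Lemma \ref{lem:ratio} gives $\omega(Q')\ge\frac12\mu^Je^{-0.2\delta J}\omega(Q)$. Finally $\delta J\sim s^{2\eps}\ell'/20$. So this case contributes at most $2s^{3\ell'}e^{-0.7\delta J}z_k\le z_k/s$.
\end{proof}

\section{Sparklers}\label{sec:spark}
The sparkler is $S_k(R_0)$, where $R_0$ is the two-edge path rooted at an end. The star corresponds to the one-vertex decoration. By \eqref{eq:ind}, Theorem \ref{th:const} reduces to the two lemmas of this section.

Put $q=\lambda^2/(1+\lambda)$. For every integer $b\ge0$, Jensen's inequality gives
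\begin{equation}\label{eq:jensen}
\frac{1+\lambda(1+\lambda)^b}{1+\lambda}\ge(1+q)^b,\qquad 1-\lambda+\lambda(1+\lambda)^b\ge(1+\lambda^2)^b\ge(1+q)^b .
\end{equation}

\begin{lemma}
$\sup_{H,\lambda}\beta_{H,\lambda}(R_0)=\gamma$, and $0.371<\gamma<0.372$.
\end{lemma}

\begin{proof}
If $H$ has $n$ vertices at depth two, then $w_H(R_0)=nq$. The total weight $W_H$ is a product over the children of the root. By \eqref{eq:jensen}, a child that has $b$ children contributes a factor of at least $(1+q)^b$. The child on the ray of the root contributes at least
\[
\frac1{1+\lambda}\Big(1+\frac{\lambda(1+\lambda)^{b-1}}{1-\lambda}\Big)\ge\frac{(1+q)^{b-1}}{1-\lambda^2}.
\]
Hence $\beta_{H,\lambda}(R_0)\le nq(1-\lambda^2)(1+q)^{1-n}$, which is the expression defining $\gamma$. Equality holds when $H$ consists of $n-1$ two-edge paths and a tail, all starting at the root.

The choice $n=22$, $\lambda=0.24$ gives $0.3711\ldots$. In general the expression equals $(1-\lambda^3)nq(1+q)^{-n}$. Maximizing over real $n$ and using $q/\log(1+q)\le1+q/2$ bounds it by $(1+q/2-\lambda^3)/e$. This is less than $1.01/e<0.372$ on $(0,1)$.
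\end{proof}

\begin{lemma}
If a decoration $R$ is neither a single vertex nor $R_0$, then $\beta_{H,\lambda}(R)\le1/e$ for all $H$ and $\lambda$.
\end{lemma}

\begin{proof}
Extending the copies of $R$ by $i=2,3,\dots$ gives distinct decorations, and multiplies the weight by at least $\lambda^i/(1+\lambda)$. Counting the copies themselves as well, we get $W_H\ge w_H(R)/(1-\lambda^2)$. This settles the case $\lambda\ge4/5$, since $0.36<1/e$.

Assume now that $\lambda<4/5$. Let $R$ have height $h\ge2$, with $n$ vertices at depth $h$. Let $Y$ be the random subtree in the definition of $\beta_{H,\lambda}$. The event in question forces $Y$ to have height at most $h$, so we may condition on this.

\step{Case 1: $n\ge2$.} Condition also on the part of $Y$ up to depth $h-1$. The number of vertices at depth $h$ then has a law $\pi(j)\propto\binom Nj\lambda^j$, for some $N$. We show that $\pi(n)\le1/e$, and may assume $N\ge n$.

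If $N-n\ge3$, then $\pi(n-1)\pi(n+1)\ge\pi(n)^2/2$ and $\pi(n-2)\pi(n+2)\ge\pi(n)^2/20$. By AM--GM,
\[
1\ge\pi(n)\big(1+\sqrt2+1/\sqrt5\big)\ge e\,\pi(n).
\]
If $N-n\le2$ and $(N,n)\ne(4,2)$, then $\pi(n-1)\ge\pi(n)/\lambda$ and $\pi(n-2)\ge\pi(n)/(3\lambda^2)$. Hence
\[
1\ge\pi(n)\big(1+5/4+25/48\big)\ge e\,\pi(n).
\]
Finally, for $(N,n)=(4,2)$ we have $\pi(2)=6\lambda^2/(1+\lambda)^4<0.366<1/e$.

\step{Case 2: $n=1$.} Since $R\ne R_0$, we have $h\ge3$. Let $R$ have $n'\ge1$ vertices at depth $h-1$. Condition on the part of $Y$ up to depth $h-2$. Suppose that $N$ vertices are available at depth $h-1$, with $b_1,\dots,b_N$ children, and put $B=\sum b_i$. The probability that $Y$ has $n'$ vertices at depth $h-1$ and one at depth $h$ is
\[
\frac{\lambda^2B\binom{N-1}{n'-1}\lambda^{n'-1}}{\prod_i\big(1+\lambda(1+\lambda)^{b_i}\big)}\ \le\ \frac{Bq}{(1+q)^B}\cdot\frac{\binom{N-1}{n'-1}\lambda^{n'-1}}{(1+\lambda)^{N-1}},
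\]
where we used \eqref{eq:jensen}. The first factor on the right is at most $q/(e\log(1+q))\le(1+q)/e$. The second is a point probability of a binomial variable with $N-1$ trials, and for $N\ge2$ it is at most $1/(1+\lambda)$. As $q\le\lambda$, the product is then at most $1/e$.

For $N=1$, put $y=B\log(1+\lambda)$. The left-hand side is at most
\[
\frac\lambda{\log(1+\lambda)}\cdot\frac y{5/4+e^y}\le1.362\cdot0.27<\frac1e .
\]
Here the bound on the second factor follows from $0.27e^y-y\ge1+\log0.27>-0.27\cdot\frac54$.
\end{proof}

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item Can the $o(1)$ be removed from Theorem \ref{th:decay}(ii)? That is, is $\ind(S)=O((\log m)^{-1/2})$ for all non-paths?
\item Which tree, other than a path or a star, has the largest inducibility of all? The millipedes of \cite{BL} show that the five-vertex sparkler has inducibility at least $180/251>\gamma$. By Theorem \ref{th:const} the maximum is therefore attained. Is it attained by this tree?
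\item What is the best constant in the second part of Theorem \ref{th:const}? The example in Section \ref{sec:many}, with $\ell=2$, shows that it is at least $2/e^2$.
\item Theorem \ref{th:shape} does not see mass that is spread thinly over many isomorphism types. Is there a description of $\DT(k)$ that is asymptotically correct in total variation?
\end{enumerate}

\end{document}
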